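\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\pa}{\partial}
\newcommand{\sd}{\overline{\nabla}}
\newcommand{\sg}{\bar g}
\newcommand{\ub}{\bar u}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title{A Short Proof of the A Priori Estimates for a Relativistic Liquid With Free Surface Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ginsberg's energy estimates for a relativistic liquid with free boundary on a fixed spacetime. One divergence identity, used three times, replaces the higher-order elliptic estimates and the estimates for the second fundamental form. The argument allows vorticity, any sound speed up to that of light, and any subluminal fluid velocity.
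\end{abstract}
\maketitle

\section{The Relativistic Euler Equations}

Let $(M,g)$ be a smooth globally hyperbolic spacetime, foliated by the level sets $M_t$ of a time function $t$. An isentropic liquid fills a region $\D=\bigcup_{0\le t\le T}\D_t$, where $\D_t\subset M_t$ is diffeomorphic to a ball. The lateral boundary is $\Lambda=\bigcup_t\pa\D_t$, with outer unit normal $N$. The liquid has unit four-velocity $u$, mass density $\rho>0$, energy density $\epsilon>0$ and pressure $p=p(\epsilon)\ge0$, with $d\epsilon/d\rho=(\epsilon+p)/\rho$. Set
\[
 \sqrt\sigma=\frac{\epsilon+p}{\rho},\qquad V=\sqrt\sigma\,u,\qquad e(\sigma)=\log\frac{\rho}{\sqrt\sigma},
\]
so that $\sigma=-g(V,V)$. In these variables the equations of motion are (see \cite{C95,G})
\begin{align}
 &\nabla_VV+\tfrac12\nabla\sigma=0,\qquad \nabla_Ve(\sigma)+\dv V=0&&\text{in }\D,\label{euler}\\
 &\sigma=\sigma_0,\qquad g(V,N)=0&&\text{on }\Lambda,\label{bc}
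\end{align}
where $\sigma_0>0$ is the value of $\sigma$ at zero pressure. In particular $\sigma\ge\sigma_0$ in $\D$. The sound speed $\eta=\sqrt{p'(\epsilon)}$ is assumed to satisfy $0<\eta_0\le\eta\le1$, and the thermodynamic relations give $2\sigma e'(\sigma)=\eta^{-2}-1\ge0$. We also impose the Taylor sign condition
\[
 a:=-\nabla_N\sigma>0\qquad\text{on }\Lambda,
\]
without which the Newtonian problem is ill-posed \cite{Ebin}. All solutions in this paper are smooth up to the boundary.

We identify vectors with one-forms using $g$ and write $(\curl\beta)_{\mu\nu}=\nabla_\mu\beta_\nu-\nabla_\nu\beta_\mu$. Since $\nabla_\nu\sigma=-2V^\mu\nabla_\nu V_\mu$, the system \eqref{euler} is the same as
\begin{equation}\label{divcurl}
 V^\mu(\curl V)_{\mu\nu}=0,\qquad h^{\mu\nu}\nabla_\mu V_\nu=0,\qquad\text{where }h^{\mu\nu}=g^{\mu\nu}-(\eta^{-2}-1)u^\mu u^\nu .
\end{equation}

\subsection{Previous results}
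Energies with an interior part and a boundary part, built by differentiating first and projecting afterwards, were introduced by Christodoulou and Lindblad \cite{CL} for incompressible liquids. Lindblad and Luo \cite{LL} extended them to compressible liquids. Ginsberg \cite{G} carried this method over to \eqref{euler}--\eqref{bc} for small velocities, and his is the theorem we reprove. That method couples the energy to a wave equation for $\sigma$, and closes the estimates with elliptic theory at every order and a formula for the derivatives of the second fundamental form.

Oliynyk \cite{O17,O19} obtained estimates and existence from a system of wave equations in Lagrangian coordinates. Miao, Shahshahani and Wu \cite{MSW} found a simpler argument for the hard phase model by commuting with material derivatives, and outlined the general barotropic case. Their method was extended to the Einstein--Euler system in \cite{MS,HHM}. Ginsberg and Lindblad \cite{GL} simplified \cite{G} using tangential derivatives and good unknowns in Lagrangian coordinates, for sound speeds close to one. These papers use norms different from those of \cite{G}, and most of them also construct solutions, which we do not. In the Newtonian case, C.~Luo and J.~Zhang \cite{LZ} observed that good unknowns make the top-order wave estimate unnecessary, and T.~Luo and R.~Zhang \cite{LZ26} propagate two energies, with and without an extra acoustic derivative. Our proof separates the same two levels.

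\subsection{Energy estimates}
Let $\tau$ be the future unit normal to $M_t$, let $\sg$ be the induced metric, and measure tensors with the Riemannian metric $\sg+\tau\otimes\tau$. For a vector $X$ put $X^\tau=g(X,\tau)$ and let $\bar X$ be its part tangent to $M_t$. The speed of the fluid is $\lambda=|\ub|/|u^\tau|<1$. We write $\sd$ for the covariant derivative with all derivative indices projected to $M_t$; the index of $V$ itself is not projected.

Let $d$ be the distance to $\pa\D_t$ in $M_t$, let $n=-\sd d$, and let $\theta$ be the second fundamental form of $\pa\D_t$. Fix a smooth cutoff $0\le\chi\le1$, equal to one near $0$ and vanishing for $d\ge d_0$, and set $\gamma=\sg^{-1}-\chi(d)\,n\otimes n$. The symbol $|\cdot|_\gamma$ means that the indices coming from $\sd$ are contracted with $\gamma$. With $\psi_\ell=\nabla_u^\ell\sigma$ and $\Pi=g^{-1}+u\otimes u$, the energies of \cite[Sections 5 and 8]{G} are
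\begin{align*}
 \E^{k,\ell}&=\frac12\int_{\D_t}|\sd^k\nabla_u^\ell V|_\gamma^2\,\frac{\sqrt\sigma}{|\ub|-u^\tau}
 +\frac14\int_{\D_t}e'(\sigma)|\sd^k\psi_\ell|_\gamma^2\,(-V^\tau)
 +\frac14\int_{\pa\D_t}|\sd^k\psi_\ell|_\gamma^2\,\frac{-V^\tau}{a},\\
 \K^r&=\int_{\D_t}|\curl\sd^{r-1}V|^2,\\
 \W^r&=\frac12\int_{\D_t}\frac{\psi_{r+1}^2+\Pi(\nabla\psi_r,\nabla\psi_r)}{|\ub|-u^\tau}
 +\frac12\int_{\D_t}(\eta^{-2}-1)\,\psi_{r+1}^2\,(-u^\tau).
\end{align*}
Integrals are taken with respect to the induced volume elements. We set
\[
 \F^r=\sum_{k+\ell\le r}\E^{k,\ell}+\K^r,\qquad \E^r=\F^r+\W^r .
\]

\begin{theorem}\label{thm:intro}
Let $r\ge5$. Suppose that the Taylor sign condition holds and that $\lambda\le1/5$ at $t=0$. Then
\[
 \E^r(t)\le2\,\E^r(0)\qquad\text{for }0\le t\le\min(T,T^*).
\]
Besides the background and the equation of state, $T^*>0$ depends only on $r$ and on bounds for the initial energies of order at most $r$, the initial Taylor coefficient, and the curvature and normal injectivity radius of $\pa\D_0$.
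\end{theorem}

This is the main theorem of \cite{G}, with an explicit velocity threshold. Theorems \ref{thm:growth} and \ref{thm:time} are the precise versions. They give the growth and lifespan bounds of \cite[Section 8]{G} with no smallness assumption, and show that $\E^r$ controls $V$ and $\sigma$ in $H^r$ and $\theta$ in $H^{r-2}$. We stay in the range $r\ge5$ of the main theorem. In \cite[Section 8]{G} the growth bound is also stated for $r<5$, and is derived from an integral inequality with coefficient exactly one in front of $\E^r(0)$. We claim neither of these two statements. The wave estimates of \cite{G} assume $r\ge5$, and there, as here, the quantity that obeys an energy identity is only comparable to $\E^r$.

The proof rests on the divergence of the current
\begin{equation}\label{current}
 J^\mu=\tfrac12h(\beta,\beta)X^\mu-\beta(X)\,h^{\mu\nu}\beta_\nu
\end{equation}
attached to a one-form $\beta$ and a vector field $X$. Taking $X=V$ estimates $\E^{k,\ell}$, and taking $X=u$ estimates $\W^r$. Taking $X$ transversal to $\Lambda$ shows that $\F^r$ controls \emph{every} component of $\nabla^r\sigma$ in $L^2(\Lambda)$. This last fact is what shortens the proof. It turns all the commutators in the differentiated boundary condition into error terms, so their structure is never needed. The estimate for $\F^r$ then closes by itself, with no elliptic estimate and no estimate for derivatives of $\theta$. The wave energy is handled afterwards, with one use of the standard $H^2$ estimate for the Dirichlet problem.

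Several ingredients are borrowed. The current with $X=V$ and its positivity appear in \cite{G,GL}. Lemma \ref{lem:pw} is a spacetime form of the pointwise div--curl inequality of \cite{CL}, as in \cite{GL}. Transversal multipliers go back to Rellich and give the hidden regularity of \cite{LLT}. They are applied in \cite{MSW} to material derivatives of the enthalpy, which vanish on $\Lambda$. The elliptic splitting in Proposition \ref{prop:wave} is also used in \cite{MSW,GL}. Our contribution is to apply the transversal multiplier to the full tensor $\nabla^r\sigma$, as a hyperbolic substitute for the elliptic trace estimates of \cite{CL}, and to organize the proof around it.

\section{Definitions and assumptions}

\subsection{Assumptions on the fluid variables}
We work in a fixed compact subset of $M$, covered by finitely many charts $(t,x^1,x^2,x^3)$. By global hyperbolicity, the causal future of $\overline{\D_0}$ up to time $T$ is such a set. Constants depend on the background only through this atlas and bounds for finitely many derivatives of $g$, $g^{-1}$ and $\tau$ in it. These take the place of the curvature and volume bounds in \cite{G}.

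Let $\iota_0$ be the supremum of the radii on which the normal exponential map of $\pa\D_t$ in $M_t$ is an embedding. Unless we say otherwise, we assume that for constants $A\ge1$ and $\lambda^*<1$,
\begin{align}
 &|V|+|\nabla V|\le A,\qquad\lambda\le\lambda^*&&\text{in }\D,\label{A1}\\
 &|\nabla^2\sigma|\le A,\qquad a\ge1/A&&\text{on }\Lambda,\label{A2}\\
 &\iota_0\ge d_0+1/A&&\text{for }0\le t\le T.\label{A3}
\end{align}
These follow from the a priori assumptions of \cite{G}, where $d_0$ is half of a lower bound for $\iota_0$. The letter $C$ denotes constants depending on $A$, $\lambda^*$, $\chi$, an upper bound for $T$, the number of derivatives taken, the background and the equation of state.

We write $\D^t$ and $\Lambda^t$ for the parts of $\D$ and $\Lambda$ between times $0$ and $t$. The flow of $V/\nabla_Vt$ carries $\D_0$ to $\D_t$, so
\begin{equation}\label{transport}
 \frac d{dt}\int_{\D_t}f=\int_{\D_t}\Big(\frac{\nabla_Vf}{\nabla_Vt}+O(|f|)\Big).
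\end{equation}

\subsection{The free boundary}\label{sec:bdy}
On $\Lambda$ we have, by \eqref{bc},
\begin{equation}\label{normal}
 \nabla\sigma=-aN,\qquad n=-\frac{\sd\sigma}{|\sd\sigma|},\qquad N=\frac{n+v\tau}{\sqrt{1-v^2}},\qquad v=\frac{\sg(\ub,n)}{|u^\tau|},\qquad |v|\le\lambda .
\end{equation}
By \eqref{A2}, the derivatives of $a$ and $n$ along $\Lambda$ are bounded, and in particular $|\theta|\le C$. Together with \eqref{A3}, this makes the inequalities of Appendix \ref{app:sob} uniform in $t$.

Consider $\Psi(y,d)=\exp_y(-d\,n(y))$ for $y\in\Lambda$, where $\exp$ is the exponential map of the slice containing $y$. Both $\Psi$ and $\pa_d\Psi$ have bounded differentials. Normal geodesics have no focal points within distance $d_0+1/A$. Riccati comparison therefore bounds the second fundamental forms of the parallel surfaces for $|d|\le d_0+3/(4A)$, and so bounds the Jacobi fields from below there. As $\Psi$ preserves $t$, it is uniformly bi-Lipschitz on this tube. Hence $d$ and $n=-\pa_d\Psi$ have bounded spacetime gradients on the support of $\chi$. For the spatial gradients this argument needs only \eqref{A3} and a bound for $\theta$.

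Using a partition of unity, fix finitely many smooth fields $E$ tangent to the slices with $\sum E\otimes E=\sg^{-1}$. Let $\Y$ be the family of fields
\[
 Y=E-\big(1-\sqrt{1-\chi(d)}\big)\,\sg(E,n)\,n .
\]
The square root of a nonnegative function with bounded second derivative is Lipschitz. Thus
\begin{equation}\label{Y}
 \sum_{Y\in\Y}Y\otimes Y=\gamma,\qquad |Y|+|\nabla Y|\le C,\qquad Y\text{ is tangent to }\pa\D_t .
\end{equation}
These fields will never be differentiated more than once.

\subsection{Counting derivatives}
Let $\Phi$ be one of
\[
 V,\qquad U=(V,\nabla\sigma),\qquad V'=(V,\nabla V).
\]
We write $[\Phi]_0$ for any expression whose components are smooth functions of the position and of $\Phi$. For $m\ge1$, we write $[\Phi]_m$ for any finite sum of terms
\[
 [\Phi]_0\,\pa^{j_1}\Phi\cdots\pa^{j_q}\Phi,\qquad q\ge0,\quad j_i\ge1,\quad\sum(j_i-1)\le m-1,
\]
where $\pa$ ranges over all four coordinate derivatives. Then $\nabla[\Phi]_m=[\Phi]_{m+1}$, and $[\Phi]_i[\Phi]_j=[\Phi]_{i+j-1}$ if $i,j\ge1$. The Leibniz rule gives the following two rules, for $f=[\Phi]_i$ and $j\ge1$.
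\begin{enumerate}
\item[(R1)] If $X_1,\dots,X_j$ are vector fields of the form $[\Phi]_0$, then
\[
 \nabla_{X_1}\cdots\nabla_{X_j}f=(\nabla^jf)(X_1,\dots,X_j)+[\Phi]_{i+j-1}.
\]
Up to errors of the same form, derivatives may be reordered, and $\sd$ may be replaced by $\nabla$ in spatial directions.
\item[(R2)] If $i\ge1$, then moving a coefficient $[\Phi]_0$ across $j$ derivatives acting on $f$ produces an error $[\Phi]_{i+j-1}$.
\end{enumerate}
Finally, $O_m$ denotes any quantity bounded pointwise by a finite sum of terms $C|[V]_m|$.

Put $\Box=h^{\mu\nu}\nabla_\mu\nabla_\nu$. We record three consequences of the equations:
\begin{equation}\label{basic}
 \nabla_V\curl V=[V]_1,\qquad \Box\sigma=[V]_1,\qquad \nabla_uV,\ \nabla_uu=[V]_0\nabla\sigma .
\end{equation}
The first holds because $\mathcal L_V\curl V=0$, by \eqref{divcurl} and Cartan's formula. For the second, $\Box\sigma=-2h^{\mu\nu}\nabla_\mu\nabla_VV_\nu=-2\nabla_V(h^{\mu\nu}\nabla_\mu V_\nu)+[V]_1$. The third is the first equation in \eqref{euler}.

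Our norms are
\[
 \|V\|_m=1+\sum_{j\le m}\|\nabla^jV\|_{L^2(\D_t)},\qquad B_m=\|V\|_m+\|\nabla^m\sigma\|_{L^2(\pa\D_t)} .
\]
The next two product estimates are proved in Appendix \ref{app:rem}.

\begin{lemma}\label{lem:int}
For $m\ge2$ and any $\kappa>0$,
\[
 \|O_m\|_{L^2(\D_t)}\le C\|V\|_m,\qquad \|V\|_{m-1}\le\kappa\|V\|_m+C_\kappa,\qquad \|[V']_{m-1}\|_{L^2(\D_t)}\le C(\|V\|_4)\|V\|_m .
\]
\end{lemma}

\begin{lemma}\label{lem:bdy}
For $m\ge3$ we have $\|[U]_{m-1}\|_{L^2(\pa\D_t)}\le c_mB_m$, where
\[
 c_3=C,\qquad c_4=CB_3,\qquad c_m=C(\|V\|_{m-1})\quad\text{for }m\ge5 .
\]
If $m\ge5$ and the expression does not contain $\nabla^m\sigma$, then $B_m$ may be replaced by $\|V\|_m$.
\end{lemma}

\section{Pointwise estimates}

\begin{lemma}\label{lem:pw}
Let $\phi_m=\sum_{k+\ell=m}|\sd^k\nabla_u^\ell V|_\gamma+|\curl\sd^{m-1}V|$. Then
\begin{equation}\label{pw}
 |\nabla^mV|\le C\phi_m+O_{m-1}.
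\end{equation}
For $m=1$ there is no remainder, and $C$ depends only on $\lambda^*$ and $\eta_0$. Moreover, for $m\ge2$,
\begin{equation}\label{coer}
 \|V\|_m^2\le C\F^m,\qquad \F^{m-1}\le C\F^m .
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega=\curl V$. By (R1), $\sd^{m-1}\omega=\curl\sd^{m-1}V+[V]_{m-1}$. By \eqref{basic}, a component of $\nabla^{m-1}\omega$ with a derivative in the direction $u$ is $O_{m-1}$. Since $u$ and $TM_t$ span the tangent space, $|\nabla^{m-1}\omega|\le C\phi_m+O_{m-1}$. So, up to errors bounded by the right side of \eqref{pw}, the tensor $\nabla^mV$ is symmetric in all its $m+1$ slots. By \eqref{divcurl} and (R2), its traces with respect to $h$ vanish up to such errors.

At a given point choose a plane $P\subset TM_t$ on which $\gamma$ agrees with $\sg^{-1}$. Let $\nu$ be a unit normal to the timelike hyperplane $H=P\oplus\mathbb Ru$. Then $h=\nu\otimes\nu+h'$, with $h'\in H\otimes H$ bounded. Use the frame made of $\nu$, $u$ and an orthonormal basis of $P$, which is uniformly nondegenerate because $\lambda\le\lambda^*$. If a component of $\nabla^mV$ contains $\nu$ at most once, move $\nu$ to the slot of $V$. By (R1), the result is bounded by $C\phi_m+O_{m-1}$. If it contains $\nu$ at least twice, the trace relation replaces $\nu\otimes\nu$ by $-h'$. Induction on the number of occurrences of $\nu$ proves \eqref{pw}. For $m=1$ no commutators occur.

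Since $\D_t$ contains a ball of fixed radius, $\F^m\ge\E^{0,0}\ge1/C$. Integrating \eqref{pw} gives $\|V\|_m\le C\sqrt{\F^m}+C\|V\|_{m-1}$, and Lemma \ref{lem:int} absorbs the last term. The second bound in \eqref{coer} follows from $\K^{m-1}\le C\|V\|_m^2$.
\end{proof}

\section{The energy identity}

\begin{lemma}\label{lem:id}
Let $\beta$ be a Lipschitz one-form, let $|X|+|\nabla X|\le C$, and define $J$ by \eqref{current}. Then
\begin{equation}\label{id}
 \bigg|\Big[\int_{\D_t}-g(J,\tau)\Big]_0^t+\int_{\Lambda^t}g(J,N)\bigg|
 \le C\int_{\D^t}|\beta|\Big(|\beta|+|(\curl\beta)(X,\cdot)|+|h^{\mu\nu}\nabla_\mu\beta_\nu|\Big),
\end{equation}
and on $\Lambda$,
\begin{equation}\label{flux}
 g(J,N)=\tfrac12h(\beta,\beta)\,g(X,N)-\beta(X)\beta(N).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{A1}, $|\nabla h|\le C$. Hence
\[
 \dv J=h^{\mu\nu}\beta_\mu X^\alpha(\curl\beta)_{\alpha\nu}-\beta(X)\,h^{\mu\nu}\nabla_\mu\beta_\nu+O(|\beta|^2),
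\]
and \eqref{id} is the divergence theorem. Formula \eqref{flux} holds because $g(u,N)=0$.
\end{proof}

For $X=V$, the decomposition $V=-V^\tau\tau+\bar V$ gives
\begin{equation}\label{dens}
 -g(J,\tau)=Q(\beta)+e'(\sigma)\beta(V)^2(-V^\tau),\qquad Q(\beta)=\tfrac12(-V^\tau)|\beta|^2+\beta(\bar V)\beta(\tau).
\end{equation}
The last term of $Q$ is at most $\lambda$ times the first in absolute value. Also $(1-\lambda)(-u^\tau)=1/(|\ub|-u^\tau)$. Therefore
\begin{equation}\label{Qpos}
 \frac12\,\frac{\sqrt\sigma\,|\beta|^2}{|\ub|-u^\tau}\le Q(\beta)\le\frac{1+\lambda}{1-\lambda}\cdot\frac12\,\frac{\sqrt\sigma\,|\beta|^2}{|\ub|-u^\tau}.
\end{equation}

\section{Estimates for the acoustic wave equation}

We begin with the trace estimate on which the proof depends.

\begin{prop}\label{prop:trace}
For $m\ge3$ we have $\displaystyle\int_0^tB_m^2\le C\sup_{[0,t]}\F^m$.
\end{prop}

\begin{proof}
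Take $X_2,\dots,X_m$ from $\Y\cup\{u,\chi n\}$, and let $\beta=(\nabla^m\sigma)(\,\cdot\,,X_2,\dots,X_m)$. The $X_i$ are uniformly Lipschitz, and $\Box\nabla^{m-1}\sigma=[V]_m$ by \eqref{basic}. So $\beta$, $\curl\beta$ and $h^{\mu\nu}\nabla_\mu\beta_\nu$ are all $O_m$.

Apply Lemma \ref{lem:id} with $X=\chi n$. Let $\beta_\Lambda$ be the restriction of $\beta$ to $T\Lambda$. On $\Lambda$ we have $h(\beta,\beta)=\beta(N)^2+O(|\beta_\Lambda|^2)$ and $\beta(X)=g(n,N)\beta(N)+O(|\beta_\Lambda|)$. Thus
\[
 g(J,N)=-\tfrac12g(n,N)\,\beta(N)^2+O(|\beta_\Lambda||\beta|),\qquad g(n,N)\ge1 .
\]
The fields $u$ and $Y\in\Y$ span $T\Lambda$. It follows from \eqref{id} and Lemma \ref{lem:int} that
\begin{equation}\label{rellich}
 \int_{\Lambda^t}|\beta|^2\le C\int_{\Lambda^t}\Big(\beta(u)^2+\sum_{Y\in\Y}\beta(Y)^2\Big)+C\sup_{[0,t]}\|V\|_m^2 .
\end{equation}
The tensor $\nabla^m\sigma$ is symmetric up to $[V]_{m-1}$, and $\|[V]_{m-1}\|_{L^2(\pa\D_t)}\le C\|V\|_m$ by the trace inequality. So \eqref{rellich} bounds any component containing $n$ by components containing $n$ one time fewer. After at most $m$ steps only components of the form
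\[
 (\nabla^m\sigma)(Y_1,\dots,Y_k,u,\dots,u)=(\sd^k\psi_{m-k})(Y_1,\dots,Y_k)+O_{m-1}
\]
remain. The first term on the right is controlled by the boundary part of $\E^{k,m-k}$, and the second by the trace inequality again. We conclude with \eqref{coer}.
\end{proof}

To estimate $\W^r$ we need the wave equation for $\psi_r$.

\begin{lemma}\label{lem:box}
For $\ell\ge2$ we have $\Box\psi_\ell=[V]_1\nabla^2\psi_{\ell-1}+[V']_{\ell-1}$.
\end{lemma}

\begin{proof}
For a function $f$,
\begin{equation}\label{comm}
 \Box\nabla_uf=\nabla_u\Box f+[V]_1\nabla^2f+(\Box u+[V]_0)\cdot\nabla f .
\end{equation}
By \eqref{basic}, $\nabla_u\nabla V=[V]_0\nabla^2\sigma+[V]_1$. Applying this to $\Box\sigma=[V]_1$, we get
\[
 \Box\psi_1=[V]_1\nabla^2\sigma+\Box u\cdot\nabla\sigma+[V]_1 .
\]
When we apply $\nabla_u$ once more, third derivatives arise only in the two terms
\[
 \nabla_u\nabla^2\sigma=\nabla^2\psi_1+[V]_2,\qquad
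 \nabla_u\Box u=\Box([V]_0\nabla\sigma)+[V]_2=[V]_0\nabla\Box\sigma+[V]_2=[V]_2 .
\]
With \eqref{comm}, this proves the case $\ell=2$.

For the inductive step, apply $\nabla_u$ to the formula for $\Box\psi_\ell$ and use \eqref{comm} with $f=\psi_\ell$. We have $\nabla_u\nabla^2\psi_{\ell-1}=\nabla^2\psi_\ell+[V']_\ell$. The remaining terms are $[V']_\ell$, because $\nabla\psi_\ell$ and $\nabla^2\psi_{\ell-1}$ are $[V']_\ell$, while $\Box u$ and $\nabla_u[V]_1$ are $[V']_1$.
\end{proof}

\begin{prop}\label{prop:wave}
Let $r\ge5$. There is a quantity $\G$ with $\W^r\le\G\le\frac{1+\lambda^*}{1-\lambda^*}\W^r$ such that
\[
 |\G(t)-\G(0)|\le C\Big(\sup_{[0,t]}\|V\|_4\Big)\int_0^t\E^r .
\]
\end{prop}

\begin{proof}
Use Lemma \ref{lem:id} with $\beta=d\psi_r$ and $X=u$, and put $\G=\int_{\D_t}-g(J,\tau)$. Here $\curl\beta=0$. The flux \eqref{flux} vanishes, since $\beta(u)=\psi_{r+1}=0$ on $\Lambda$. The density is
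\[
 -g(J,\tau)=\tfrac12(-u^\tau)\big(\beta(u)^2+\Pi(\beta,\beta)\big)+\Pi(\tau,\beta)\beta(u)+\tfrac12(\eta^{-2}-1)(-u^\tau)\beta(u)^2 .
\]
As $\Pi(\tau,\tau)=|\ub|^2$, the middle term is at most $\lambda$ times the first in absolute value. This gives the comparison with $\W^r$ as in \eqref{Qpos}. Note that $\W^r$ is comparable to $\|\nabla\psi_r\|^2_{L^2(\D_t)}$.

It remains to bound $\|\Box\psi_r\|_{L^2(\D_t)}$ by $C(\|V\|_4)\sqrt{\E^r}$. By Lemmas \ref{lem:box} and \ref{lem:int}, it suffices to prove this bound for $\nabla^2\psi_{r-1}$. Substitute $\nabla_\tau=(\nabla_u-\nabla_{\ub})/|u^\tau|$. Up to $O(|\nabla\psi_r|)+O_r$, this expresses $\nabla^2\psi_{r-1}$ in terms of $\sd^2\psi_{r-1}$, and gives
\[
 \Big(\sg^{ij}-\frac{\ub^i\ub^j}{(u^\tau)^2}\Big)\sd_i\sd_j\psi_{r-1}=\Box\psi_{r-1}+O(|\nabla\psi_r|)+O_r .
\]
The operator on the left has Lipschitz coefficients and ellipticity constant at least $1-(\lambda^*)^2$. Also $\psi_{r-1}=0$ on $\pa\D_t$, and $\Box\psi_{r-1}=[V']_{r-1}$ by Lemma \ref{lem:box}. The $H^2$ estimate \eqref{H2}, Lemma \ref{lem:int} and \eqref{coer} give the required bound.
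\end{proof}

\section{The higher-order equations}\label{sec:high}

Fix $m\ge3$, integers $k,\ell\geq 0$ with $k+\ell\le m$, and $Y_1,\dots,Y_k\in\Y$. Define a one-form and two functions by
\[
 \beta=(\sd^k\nabla_u^\ell V)(Y_1,\dots,Y_k),\qquad s=(\sd^k\psi_\ell)(Y_1,\dots,Y_k),\qquad w=\beta(V)+\tfrac12s .
\]
We differentiate \eqref{divcurl} and $\sigma=-g(V,V)$ using (R1) and (R2), and only then contract with the $Y_i$. By \eqref{Y}, this gives
\begin{equation}\label{interior}
 \beta,\quad(\curl\beta)(V,\cdot),\quad h^{\mu\nu}\nabla_\mu\beta_\nu,\quad\nabla w\ =\ O_m,\qquad\qquad w=O_{m-1}.
\end{equation}

\begin{lemma}\label{lem:bc}
On $\Lambda$, both $s$ and $\nabla_Vs-a\beta(N)$ are bounded by a finite sum of terms $C|[U]_{m-1}|$.
\end{lemma}

\begin{proof}
We have $\nabla\psi_\ell=[U]_\ell$ and $\sd^k\psi_\ell=[U]_{m-1}$, which gives the claim for $s$. By \eqref{basic}, $\sd^k\nabla_u^\ell V=[U]_{m-1}$ unless $\ell=0$ and $k=m$. The function $f=\nabla_V\psi_\ell=[U]_\ell$ vanishes on $\Lambda$. If $k=0$, then $\nabla_Vs=f=0$ and $\beta=[U]_{m-1}$, so we are done.

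Let $k\ge1$. By \eqref{normal}, $Y_i$ agrees on $\Lambda$ with the field $Z_i=E_i-|\sd\sigma|^{-2}\,\sg(E_i,\sd\sigma)\,\sd\sigma$, which has the form $[U]_0$ near $\Lambda$. These fields are tangent to $\Lambda$, so (R1) gives
\[
 0=\nabla_{Z_1}\cdots\nabla_{Z_k}f=(\sd^kf)(Y_1,\dots,Y_k)+[U]_{m-1}\qquad\text{on }\Lambda .
\]
On the other hand, by the Leibniz rule,
\[
 \sd^kf=\nabla_V\sd^k\psi_\ell+(\sd^kV^\mu)\nabla_\mu\psi_\ell+[U]_{m-1}
 =\nabla_V\sd^k\psi_\ell+(\sd^k\nabla_u^\ell V^\mu)\nabla_\mu\sigma+[U]_{m-1}.
\]
The second equality is trivial for $\ell=0$. For $\ell\ge1$ it holds because both middle terms are $[U]_{m-1}$. Now contract with the $Y_i$ and use $\nabla\sigma=-aN$ and $|\nabla_VY_i|\le C$.
\end{proof}

Summing over all choices of $Y_1,\dots,Y_k$, we define
\begin{align*}
 \G^{k,\ell}&=\sum\bigg(\int_{\D_t}\Big(Q(\beta)+\frac14e'(\sigma)s^2(-V^\tau)\Big)+\int_{\pa\D_t}\frac{s^2}{4a}(-V^\tau)\sqrt{1-v^2}\bigg),\\
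 \Rr^{k,\ell}&=\sum\int_{\D_t}\Big(\frac{w^2}{2\sigma}(-V^\tau)-w\,\beta(\tau)\Big).
\end{align*}
By \eqref{normal}, \eqref{Y} and \eqref{Qpos},
\begin{equation}\label{compare}
 \sqrt{1-(\lambda^*)^2}\;\E^{k,\ell}\le\G^{k,\ell}\le\frac{1+\lambda^*}{1-\lambda^*}\,\E^{k,\ell}.
\end{equation}

\begin{prop}\label{prop:energy}
With $c_m$ as in Lemma \ref{lem:bdy},
\begin{equation}\label{energy}
 \Big|\big[\G^{k,\ell}+\Rr^{k,\ell}\big]_0^t\Big|+\Big|\big[\K^m\big]_0^t\Big|\le C\int_0^t\Big(\F^m+c_mB_m\sqrt{\F^m}\Big).
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:id} with $X=V$ to the one-form $\tilde\beta=\beta+\sigma^{-1}wV$. By \eqref{interior} and \eqref{coer}, the right side of \eqref{id} is at most $C\int_0^t\F^m$. We have
\[
 \tilde\beta(V)=-\tfrac12s,\qquad\tilde\beta(N)=\beta(N),\qquad Q(\tilde\beta)=Q(\beta)+\frac{w^2}{2\sigma}(-V^\tau)-w\,\beta(\tau).
\]
So by \eqref{dens}, the integrals over the slices give $\Rr^{k,\ell}$ and the interior part of $\G^{k,\ell}$.

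By \eqref{flux} and Lemma \ref{lem:bc}, and since $\nabla_Va$ and $\dv_\Lambda V$ are bounded,
\[
 g(J,N)=\frac12s\,\beta(N)=\dv_\Lambda\Big(\frac{s^2}{4a}V\Big)+O\Big(|s|\sum|[U]_{m-1}|\Big).
\]
The future unit normal to $\pa\D_t$ within $\Lambda$ is $(\tau+vn)/\sqrt{1-v^2}$, and its product with $-V$ is $(-V^\tau)\sqrt{1-v^2}$. The divergence theorem on $\Lambda^t$ therefore produces the boundary part of $\G^{k,\ell}$. The error is bounded by Lemma \ref{lem:bdy} and $\|s\|^2_{L^2(\pa\D_t)}\le C\F^m$.

Finally, $\nabla_V\curl\sd^{m-1}V=[V]_m$ by \eqref{basic}. So $|d\K^m/dt|\le C\F^m$ by \eqref{transport}.
\end{proof}

\section{Energy estimates for solutions of Euler's equations}

\begin{theorem}\label{thm:growth}
Let $r\ge5$, and let $V$ be a solution of \eqref{euler}--\eqref{bc} satisfying \eqref{A1}--\eqref{A3} on $[0,T]$. Then for $0\le t\le T$,
\begin{gather}
 \E^r(t)\le\Big(\frac1{(1-\lambda^*)^2}+C_r\sqrt t\Big)\E^r(0),\label{growth}\\
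 \|V\|_r^2+\|\sigma\|^2_{H^r(\D_t)}+\|\theta\|^2_{H^{r-2}(\pa\D_t)}\le C_r\,\E^r(t).\label{control}
\end{gather}
The constant $C_r$ depends only on the same quantities as $C$ and on a bound for $\F^{r-1}(0)$. Either $\E^{r-1}(0)$ or $\E^r(0)$ provides such a bound.
\end{theorem}

The second theorem makes assumptions at $t=0$ only.

\begin{theorem}\label{thm:time}
Let $r\ge5$ and $\lambda_0<\lambda^*<1$. Let $V$ be a solution of \eqref{euler}--\eqref{bc} on $[0,T]$ such that, at $t=0$,
\begin{equation}\label{data}
 \lambda\le\lambda_0,\qquad|\theta|\le K,\qquad\iota_0\ge d_0+1/K,\qquad a\ge1/K,\qquad\E^1,\dots,\E^r\le K .
\end{equation}
There are $A$ and $T^*>0$, depending only on $r,K,\lambda_0,\lambda^*,\chi$, the background and the equation of state, such that \eqref{A1}--\eqref{A3}, and hence \eqref{growth} and \eqref{control}, hold on $[0,\min(T,T^*)]$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
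Take $\lambda_0=1/5$ and $\lambda^*=1/4$ in Theorem \ref{thm:time}. Then $(1-\lambda^*)^{-2}=16/9$. Decrease $T^*$ so that $C_r\sqrt{T^*}\le2/9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
\emph{Step 1: the bound for $\F^m$.} We show by induction on $m\ge3$ that
\begin{equation}\label{step1}
 \sup_{[0,T]}\F^m+\int_0^TB_m^2\le C\big(\F^{m-1}(0)\big)\,\F^m(0).
\end{equation}
By Lemma \ref{lem:int}, $|\Rr^{k,\ell}|\le C\|V\|_{m-1}\|V\|_m\le\kappa\F^m+C_\kappa$ for any $\kappa>0$. Let $F(t)=\sup_{[0,t]}\F^m$. Sum \eqref{energy} over $k+\ell\le m$, and use \eqref{compare} and $\F^m(0)\ge1/C$. The Cauchy--Schwarz inequality and Proposition \ref{prop:trace} give
\[
 F(t)\le C\F^m(0)+C\int_0^tF+C\sqrt{F(t)}\,\Big(\int_0^tc_m^2F\Big)^{1/2}.
\]
Hence $F(t)\le C\F^m(0)+C\int_0^t(1+c_m^2)F$. For $m=3$ the coefficient $c_m$ is a constant. For $m\ge4$, the integral $\int_0^Tc_m^2$ is bounded by \eqref{step1} at order $m-1$ and \eqref{coer}. Gr\"onwall's inequality and Proposition \ref{prop:trace} now give \eqref{step1}.

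In particular $\|V\|_{r-1}\le C_r$ and $c_r\le C_r$ on $[0,T]$.

\smallskip
\emph{Step 2: the bound for $\W^r$.} Since $r-1\ge4$, Proposition \ref{prop:wave}, Step 1 and Gr\"onwall's inequality give $\E^r(t)\le C_r\E^r(0)$ on $[0,T]$. Inserting this and \eqref{step1} into Propositions \ref{prop:wave} and \ref{prop:energy}, with $m=r$, we find that
\begin{equation}\label{step2}
 \G,\quad\K^r,\quad\G^{k,\ell}+\Rr^{k,\ell}\quad\text{change by at most }C_r\sqrt t\,\E^r(0)\text{ on }[0,t].
\end{equation}

\emph{Step 3: the constant in \eqref{growth}.} We claim that $|d\Rr^{k,\ell}/dt|\le C\E^r$. By \eqref{transport} and \eqref{interior}, the only term that needs attention is
\[
 \int_{\D_t}\frac{w}{\nabla_Vt}\,(\nabla_V\beta)(\tau).
\]
If $k\ge1$, then $\nabla_V\beta=\nabla_{Y_1}\zeta+O_r$, where $\zeta=(\sd^{k-1}\nabla_V\nabla_u^\ell V)(Y_2,\dots,Y_k)=O_r$. We integrate by parts along $Y_1$, which is tangent to $\pa\D_t$, and use $\nabla w=O_r$. If $k=0$, then $\nabla_V\beta=-\frac12\nabla\psi_\ell+O_r$ by \eqref{euler}. This is $O_r$ when $\ell<r$, and is controlled by $\W^r$ and $\|V\|_r$ when $\ell=r$. The claim follows.

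We may therefore drop $\Rr^{k,\ell}$ from \eqref{step2}. By \eqref{compare} and Proposition \ref{prop:wave},
\[
 \sqrt{1-(\lambda^*)^2}\;\E^r(t)\le\Big(\frac{1+\lambda^*}{1-\lambda^*}+C_r\sqrt t\Big)\E^r(0),
\]
which implies \eqref{growth}.

\smallskip
\emph{Step 4: proof of \eqref{control}.} The bounds for $V$ and $\sigma$ follow from \eqref{coer} and Lemma \ref{lem:int}. By \eqref{normal}, $\theta$ is the tangential part of $-\sd^2\sigma/|\sd\sigma|$. Its intrinsic derivatives of order at most $r-2$ are thus of the form $[U]_{r-1}$. They contain $\nabla^r\sigma$ only through the tangential part of $\sd^r\sigma/|\sd\sigma|$, which $\E^{r,0}$ controls. The other terms are covered by the last sentence of Lemma \ref{lem:bdy}.
\end{proof}

For Theorem \ref{thm:time} we first recover the pointwise bounds at $t=0$ from the energies.

\begin{lemma}\label{lem:data}
If \eqref{data} holds, then $|V|+|\nabla V|+|\nabla^2V|$ is bounded on $\D_0$ in terms of $K$, $\lambda_0$, $\chi$, the background and the equation of state.
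\end{lemma}

\begin{proof}
We do not assume \eqref{A1} or \eqref{A2} here, and every membership in a function space below comes with a bound of the stated kind. The energies give $V,\phi_1,\dots,\phi_4\in L^2$. Let $f$ be the list consisting of $1$, $V$, $\nabla_uV$, $\curl V$ and the $\nabla_YV$ for $Y\in\Y$. By the case $m=1$ of Lemma \ref{lem:pw}, $|f|$ is comparable to $1+|V|+|\nabla V|$. Moreover $|\nabla_Yf|\le C(\phi_2+|f|)$. Thus $f\in H^1\subset L^6$ on $\{d>d_0\}$. In the collar, with coordinates $(y,d)\in\pa\D_0\times[0,d_0]$, we have $f\in L^2_dH^1_y\subset L^2_dL^6_y$.

The kernel $|x-x'|^{-2}$ is bounded in $L^{6/5}$ and in $L^2_dL^{6/5}_y$, uniformly in $x$. So \eqref{kernel} shows that $V$ is bounded. We may now use \eqref{pw} for $m=2,3$, where each term of the remainder contains at most $m$ derivatives in all:
\[
 |\nabla^2V|\le C(\phi_2+|f|^2),\qquad|\nabla^3V|\le C\big(\phi_3+|f||\nabla^2V|+|f|^3\big).
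\]
The first inequality gives $\pa_df\in L^1_dL^2_y$, hence $f\in L^\infty_dL^2_y$. Then \eqref{lady} gives $f\in L^4$. So $\|V\|_2\le C$ and $f\in L^6$. The second inequality now gives
\[
 \|V\|_3\le C+C\|\nabla^2V\|_{L^3}\le C+C\|V\|_3^{1/2}.
\]
Hence $\|V\|_3\le C$, and $\nabla V$ is bounded. The proof of \eqref{coer} uses only \eqref{A1} and the geometry of the slice, so it now yields $\|V\|_4\le C$. This bounds $\nabla^2V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:time}]
By Lemma \ref{lem:data}, \eqref{A1}--\eqref{A3} hold at $t=0$ with some constant $A_0$. Put $A=2A_0$, and suppose that \eqref{A1}--\eqref{A3} hold on $[0,T']$, where $T'\le\min(1,T)$. Theorem \ref{thm:growth} bounds $\|V\|_5$ there. So $\nabla^jV$ is bounded for $j\le3$, independently of $T'$.

Along the flow lines of $V$, which preserve $\Lambda$, the quantities $|V|$, $|\nabla V|$, $\lambda$, $|\nabla^2\sigma|$ and $a$ therefore change by at most $Ct$. In the charts, the flow carrying $\pa\D_0$ to $\pa\D_t$ is within $Ct$ of the identity in $C^2$. So the normal exponential maps at times $0$ and $t$ are within $Ct$ of each other in $C^1$. By Section \ref{sec:bdy}, the first is a uniformly bi-Lipschitz embedding of the tube of radius $d_0+3/(4A_0)$. For small $t$ the second is then an embedding of this tube as well.

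Thus there is a $T^*$, with the stated dependence, such that all of \eqref{A1}--\eqref{A3} hold strictly on $[0,T']$ whenever $T'\le T^*$. A continuity argument completes the proof.
\end{proof}

\appendix

\section{Interpolation and Sobolev inequalities}\label{app:sob}

We list the standard inequalities used above. They hold on any $C^2$ domain $\Omega=\D_t$ in our compact set, with constants depending only on upper bounds for $|\theta|$ and $1/\iota_0$. See \cite{AF}, and \cite[Chapters 7 and 8]{GT}.

We have $H^1(\Omega)\subset L^6(\Omega)$, $H^2(\Omega)\subset L^\infty(\Omega)$ and $H^1(\pa\Omega)\subset L^6(\pa\Omega)$, and the trace maps $H^1(\Omega)$ into $L^4(\pa\Omega)$. With $\pa_x$ denoting spatial derivatives, $0\le j\le m$ and $\kappa>0$,
\begin{gather}
 \|\pa_x^jf\|_{L^{2m/j}(\Omega)}\le C\|f\|_{L^\infty(\Omega)}^{1-j/m}\|f\|_{H^m(\Omega)}^{j/m},\qquad
 \|f\|_{H^{m-1}(\Omega)}\le\kappa\|f\|_{H^m(\Omega)}+C_\kappa\|f\|_{L^2(\Omega)},\label{GN}\\
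 \|f\|_{L^4(\pa\Omega)}^2\le C\|f\|_{L^2(\pa\Omega)}\|f\|_{H^1(\pa\Omega)},\label{lady}\\
 |f(x)|\le C\int_\Omega\frac{|f(x')|+|\pa_xf(x')|}{|x-x'|^2}\,dx' ,\label{kernel}
\end{gather}
where $|x-x'|$ is the distance in $M_t$. Finally, let $b^{ij}$ be Lipschitz and uniformly elliptic, and let $f\in H^2(\Omega)$ vanish on $\pa\Omega$. Then \cite[Theorem 8.12]{GT}
\begin{equation}\label{H2}
 \|f\|_{H^2(\Omega)}\le C\big(\|b^{ij}\sd_i\sd_jf\|_{L^2(\Omega)}+\|f\|_{L^2(\Omega)}\big),
\end{equation}
where $C$ also depends on the Lipschitz norm and the ellipticity constant of $b$.

\section{Estimates for remainder terms}\label{app:rem}

\begin{proof}[Proof of Lemma \ref{lem:int}]
The system \eqref{divcurl} can be solved for $\xi=\pa_tV$. Indeed, the terms containing $\xi$ are $(\nabla_Vt)\,\xi-\xi(V)\,dt$ and $h(dt,\xi)$. If the first vanishes then $\xi$ is a multiple of $dt$, and if the second vanishes too then $\xi=0$, because $h(dt,dt)\le g(dt,dt)<0$. Therefore
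\[
 \pa_t\Phi=[\Phi]_0\,\pa_x\Phi+[\Phi]_0
\]
for $\Phi=V$, and by differentiation also for $\Phi=V'$. Using this repeatedly, we may write any $[\Phi]_m$ with spatial derivatives only. H\"older's inequality and \eqref{GN}, applied to $\pa_x\Phi$, give
\[
 \|[\Phi]_m\|_{L^2(\D_t)}\le C\big(\|\pa\Phi\|_{L^\infty(\D_t)}\big)\big(1+\|\Phi\|_{H^m(\D_t)}\big).
\]
For $\Phi=V$ this is the first claim. It also shows that $\|V\|_m$ is comparable to $1+\|V\|_{H^m(\D_t)}$, so the second claim follows from \eqref{GN}. For the third, take $\Phi=V'$ and use $\|\pa V'\|_{L^\infty}\le C\|V\|_4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bdy}]
By \eqref{A1} and \eqref{A2}, $U$ and $\pa U$ are bounded on $\Lambda$. So it suffices to consider products
\[
 \pa^{j_1}U\cdots\pa^{j_q}U,\qquad j_1\ge\dots\ge j_q\ge2,\qquad\sum(j_i-1)\le m-2 .
\]
If $q=1$, the factor is either $\nabla^m\sigma$ up to $[V]_{m-1}$, or is itself $[V]_{m-1}$. The trace inequality then gives the claim. This settles $m=3$. For $m=4$ the only other product is $\pa^2U\,\pa^2U$, and \eqref{lady} bounds it by $CB_3B_4$.

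Let $m\ge5$ and $q\ge2$. Since $\pa^jU=[V]_{j+1}$,
\[
 \|\pa^jU\|_{L^4(\pa\D_t)}\le C\|V\|_{j+2},\qquad\|\pa^jU\|_{L^\infty(\pa\D_t)}\le C\|V\|_{j+3}.
\]
Estimate the first two factors in $L^4$ and the others in $L^\infty$. If $q=2$, then $j_1\le m-2$ and $j_2\le m-3$. If $q\ge3$, then every $j_i\le m-q$. In each case at most one factor costs $\|V\|_m$, and all the others cost at most $\|V\|_{m-1}$.
\end{proof}

\end{document}
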